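\documentclass[a4paper,10pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\swapnumbers
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{claim*}{Claim}

\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\down}{{\downarrow}}
\newcommand{\cat}{{}^\frown}
\newcommand{\forces}{\Vdash}
\newcommand{\set}[2]{\{#1\mid #2\}}
\newcommand{\seq}[2]{\langle #1\mid #2\rangle}
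\newcommand{\ZFC}{\textsc{zfc}}
\newcommand{\CH}{\textsc{ch}}
\newcommand{\ccc}{\textsc{ccc}}
\setlist{nosep}

\begin{document}

\title{Blockchains without Finite Obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E40; Secondary 03E35, 03D28}
\keywords{generic multiverse, amalgamability, blockchains, locally countable posets}

\begin{abstract}
We ask which posets can be found among the forcing extensions of a countable model of set theory with their upper and lower bounds intact. Habi\v{c}, Hamkins, Klausner, Verner and Williams found there every family of sets defined in the model by finite obstacles. We remove this hypothesis: every countable poset with a least element embeds so that a subset, finite or infinite, amalgamates exactly when it is bounded. If only finite subsets are considered, then every locally countable meet-semilattice with a least element and of size at most $\pp$ embeds, using Cohen extensions alone. Under Martin's axiom this characterizes the embeddable semilattices. We also prove limiting results. In particular, there is in \ZFC{} a locally countable poset of size continuum that does not embed into the \ccc{} extensions at all.
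\end{abstract}

\maketitle

\section{Introduction}

The forcing extensions of a countable model of set theory do not all fit together. Two Cohen reals, each harmless by itself, can jointly compute a well-ordering as long as the ordinals of the model, and then no further forcing will bring them into one universe. The extensions therefore form a poset that branches in an essential way, and a natural measure of its complexity is the supply of posets that can be found inside it.

Fix a countable transitive model $M$ of \ZFC. Its \emph{generic multiverse}, introduced by Woodin~\cite{Woo}, consists of the models reached from $M$ by passing finitely many times to a set-forcing extension or to a ground. By a theorem of Usuba~\cite{Usu}, the models of the multiverse that include $M$ are just the forcing extensions of $M$; see \cite[Lemma~1.2]{HHKVW}. We write $\G$ for the set of these extensions, ordered by inclusion, so that $M$ is its least element. A subset of $\G$ is \emph{amalgamable} if it has an upper bound in $\G$. The following notions come from~\cite{HHKVW}.

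\begin{definition}
Let $P$ be a poset with a least element $0$. An order embedding $f\colon P\to\G$ is a \emph{$*$-embedding} if, for each finite nonempty $X\subseteq P$,
\begin{itemize}
\item $X$ has an upper bound if and only if $f[X]$ is amalgamable, and
\item $X$ has a lower bound other than $0$ if and only if $f[X]$ has a lower bound other than $M$.
\end{itemize}
It is \emph{strong} if the first equivalence holds for all $X\subseteq P$. We say that $f$ \emph{turns meets into intersections} if $f(p\wedge q)=f(p)\cap f(q)$ whenever $p\wedge q$ exists.
\end{definition}

The subject begins with Mostowski~\cite{Mos}, who built Cohen generics with any prescribed finite pattern of amalgamability. Habi\v{c}, Hamkins, Klausner, Verner and Williams developed his argument into a general method, the \emph{blockchain construction}. A family $\A$ is \emph{defined in $M$ by finite obstacles} if there are $I,\mathcal{B}\in M$, with $\mathcal B$ a set of finite subsets of $I$, such that $\A$ consists of the subsets of $I$ in $M$ that include no member of $\mathcal{B}$.

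\begin{theorem*}[{\cite[Theorem~1.4]{HHKVW}}]
If $\A$ is defined in $M$ by finite obstacles, then $(\A,\subseteq)$ $*$-embeds into $\G$.
\end{theorem*}

Extending work of Hamkins~\cite{Ham}, the same authors realized these patterns with products of wide posets, and Habi\v{c}, Weng and Zhang~\cite{HWZ} weakened wideness to the existence of a wide projection. Friedman and Hathaway~\cite{FH} found a different coding, which makes any new real one half of a nonamalgamable pair. The later embedding theorems enlarge the supply of forcing notions, but they keep the same class of patterns. Such a pattern belongs to $M$, so it is countable, and every failure of amalgamation in it has a finite cause.

Our concern is the class of patterns. For countable posets no hypothesis is needed.

\begin{theorem}\label{thm:countable}
Every countable poset with a least element has a strong $*$-embedding into $\G$ that turns meets into intersections.
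\end{theorem}

The poset need not belong to $M$, and neither need the subsets $X$. Finite obstacles are known to be necessary for strong $*$-embeddings into the Cohen extensions that preserve finite suprema \cite[Proposition~6.3]{HHKVW}. We escape this by letting finite sets amalgamate only at an increasing cost in collapsed cardinals. The same method determines all amalgamation patterns of sequences of Cohen reals.

\begin{theorem}\label{thm:Fsigma}
For $\mathcal{F}\subseteq\pow(\omega)$ the following are equivalent.
\begin{enumerate}
\item There are Cohen reals $c_0,c_1,\dotsc$ over $M$ such that $\mathcal F$ is the set of all $X\subseteq\omega$ for which $\set{M[c_i]}{i\in X}$ is amalgamable.
\item $\mathcal{F}$ is $F_\sigma$, is closed under subsets, and contains all singletons.
\end{enumerate}
\end{theorem}

Since $M$ is countable, this covers the downward closure of any family of subsets of an infinite set $I\in M$ whose members lie in $M$ and which contains the singletons.

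Next we go beyond the countable. A poset is \emph{locally countable} if each set $p\down=\set{q}{q\leq p}$ is countable. The poset $\G$ is locally countable and of size continuum, so the same restrictions apply to anything that embeds into it. Recall that the pseudointersection number $\pp$ is at least $\aleph_1$, and equals $2^{\aleph_0}$ under Martin's axiom. By a \emph{Cohen extension} we mean an extension of $M$ by a single Cohen real.

\begin{theorem}\label{thm:uncountable}
Let $P$ be a poset of size at most $\pp$ with a least element, and suppose that $\set{p\down\cap q\down}{q\in P}$ is countable for each $p\in P$. Then $P$ has a $*$-embedding into $\G$ that turns meets into intersections and sends every nonzero element to a Cohen extension.

In particular, a meet-semilattice of size at most $\pp$ with a least element $*$-embeds into $\G$ if and only if it is locally countable.
\end{theorem}

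So under \CH{} or Martin's axiom, the two obvious restrictions are the only ones for semilattices. One would like to drop the semilattice assumption and to reach the continuum in \ZFC. The resulting statement is the analogue of Sacks's conjecture that every locally countable poset of size continuum embeds into the Turing degrees, which he proved for size $\aleph_1$~\cite{Sac}. Neither improvement of Theorem~\ref{thm:uncountable} is possible, and Theorem~\ref{thm:countable} is sharp as well.

\begin{theorem}\label{thm:limits}\leavevmode
\begin{enumerate}
\item Some locally countable meet-semilattice of size $\aleph_1$ with a least element has no strong $*$-embedding into $\G$.
\item If the universe is obtained by adding $\aleph_2$ Cohen reals to a model of \CH, then some locally finite meet-semilattice of size $\aleph_2=2^{\aleph_0}$ has no $*$-embedding into $\G$.
\item Some locally countable poset of size $2^{\aleph_0}$ with a least element has no order embedding into the set of \ccc{} forcing extensions of $M$.
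\end{enumerate}
\end{theorem}

Part (3) is a theorem of \ZFC, so under \CH{} it gives a poset that embeds into the Turing degrees but not into the Cohen extensions. The closest result we know is that of Higuchi and Lutz~\cite{HL}, who obstruct Borel embeddings into the Turing degrees; part (3) assumes no definability. We do not know whether forcing that is not \ccc{} suffices to embed all locally countable posets of size $\aleph_1$.

\section{Boolean Rings and Intersections}

Both of our constructions are best carried out on Boolean rings, and in this section we collect what they have in common. By a \emph{Boolean ring} we mean a Boolean algebra that may lack a top element, with operations $\vee$, $\wedge$ and $\setminus$. We write $B\rest a=\set{b\in B}{b\leq a}$. A \emph{pattern} in $B$ is a nonempty downward closed subset.

\begin{definition}
A \emph{realization} of a pattern $\A$ assigns a model $M_a\in\G$ to each $a\in\A$ so that:
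\begin{enumerate}[label=(R\arabic*)]
\item $M_a=M$ if and only if $a=0$;
\item $M_a\cap M_{a'}=M_{a\wedge a'}$;
\item if $a_0,\dotsc,a_k\in\A$ and $a_0\vee\dots\vee a_k\notin\A$, then $M_{a_0},\dotsc,M_{a_k}$ do not amalgamate.
\end{enumerate}
\end{definition}

Given a poset $P$ with least element $0$, let $\hat p=p\down\setminus\{0\}$, and let $B_P$ be the ring of sets generated by the $\hat p$.

\begin{lemma}\label{lem:reduction}
Suppose that $B_P$ is a subring of $B$ and that $\seq{M_a}{a\in\A}$ realizes the pattern $\A=\set{b\in B}{b\leq\hat p\text{ for some }p\in P}$. Then $f(p)=M_{\hat p}$ is a $*$-embedding that turns meets into intersections.
\end{lemma}

\begin{proof}
By (R2), the map $a\mapsto M_a$ is increasing. If $M_a\subseteq M_{a'}$, then $M_{a\setminus a'}=M_{a\setminus a'}\cap M_{a'}=M$, and so $a\leq a'$. Thus $f$ is an order embedding. A finite set $X$ is bounded above exactly when $\bigvee_{p\in X}\hat p\in\A$, so (R3) takes care of upper bounds. The intersection of $f[X]$ is $M_a$, where $a=\bigwedge_{p\in X}\hat p$ is the set of nonzero lower bounds of $X$. This gives the assertions about lower bounds and meets.
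\end{proof}

To obtain (R2) we use a splitting argument, as in \cite[Lemma~2.9 and Theorem~2.7]{HHKVW}. Let $\pi\colon\mathbb{P}\to\mathbb{D}$ be a map in $M$ between forcing notions that preserves the order and the top element, and suppose that whenever $e\leq\pi(r)$ there is an $r'\leq r$ with $\pi(r')=e$. Let $\dot y$ be a $\mathbb P$-name for a set of ordinals. A \emph{split} for $\dot y$ below $r$ consists of an ordinal $\xi$ and conditions $r_0,r_1\leq r$ such that $\pi(r_0)=\pi(r_1)$, $r_0\forces\xi\notin\dot y$ and $r_1\forces\xi\in\dot y$.

\begin{lemma}\label{lem:split}
Let $G\subseteq\mathbb{P}$ be generic over $M$ and let $H$ be the generic filter generated by $\pi[G]$. If there is no split for $\dot y$ below some $r\in G$, then $\dot y^G\in M[H]$.
\end{lemma}

\begin{proof}
Let $y\in M[H]$ be the set of $\xi$ for which some $r_1\leq r$ with $\pi(r_1)\in H$ forces $\xi\in\dot y$. Clearly $\dot y^G\subseteq y$. Suppose that $r_1$ witnesses $\xi\in y$, while some $r_0\leq r$ in $G$ forces $\xi\notin\dot y$. Choose $e\in H$ below $\pi(r_0)$ and $\pi(r_1)$, and extend both $r_i$ to conditions with image $e$. This is a split. Hence $y=\dot y^G$.
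\end{proof}

\begin{lemma}\label{lem:ordinals}
Let $N,N_0,N_1\in\G$ with $N\subseteq N_0\cap N_1$. If every set of ordinals in $N_0\cap N_1$ belongs to $N$, then $N=N_0\cap N_1$.
\end{lemma}

\begin{proof}
Otherwise take an $\in$-minimal $y\in(N_0\cap N_1)\setminus N$. Then $y\subseteq V_\alpha^N$ for some $\alpha\in M$. If $e\in N$ is a bijection from $V^N_\alpha$ to an ordinal, then $e[y]\in N_0\cap N_1$. So $e[y]$, and with it $y$, belongs to $N$.
\end{proof}

We fix cardinals $\omega=\kappa_0<\kappa_1<\cdots$ of $M$, cofinal in its ordinals. We also fix a \emph{catastrophic} real $z\in2^\omega$, namely one that codes a well-ordering of the same type as the ordinals of $M$. No model in $\G$ contains $z$, and in none of them is every $\kappa_n$ countable. We use the intermediate model theorem \cite[Lemma~15.43]{Jec} freely: if $G$ is $M$-generic for a complete Boolean algebra $\mathbb B$, then each model of \ZFC{} between $M$ and $M[G]$ is $M[G\cap\mathbb C]$ for a complete subalgebra $\mathbb C$ of $\mathbb B$.

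\section{Blockchains with Infinite Obstacles}

Suppose we want an infinite family to be nonamalgamable although all of its finite parts amalgamate. The following theorem of Fuchs, Hamkins and Reitz \cite{FHR} (see also \cite[Theorem~12]{Ham}) shows that there is only one way to do it.

\begin{theorem}[Fuchs--Hamkins--Reitz]\label{thm:FHR}
An increasing $\omega$-chain of forcing extensions of $M$ is amalgamable if its members can be obtained from posets whose sizes are bounded by a single cardinal of $M$.
\end{theorem}

The finite parts must therefore need larger and larger forcing. We shall run a separate blockchain for each $b\in B$ and each $n$, and the secret it hides will be a generic collapse of $\kappa_{n+1}$. The secret is visible from all of $b$, but not from any proper part of $b$. It is important that different chains have independent secrets, since a shared secret would create unwanted lower bounds.

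\begin{theorem}\label{thm:ranked}
Let $B\in M$ be a Boolean ring that is countable in $M$. Let $\A_0\subseteq\A_1\subseteq\cdots$ be patterns in $B$ such that $\A_n\cap (B\rest a)\in M$ for all $n$ and all $a\in B$. Then $\A=\bigcup_n\A_n$ has a realization with the following properties.
\begin{enumerate}
\item If $a\in\A_n$, then $M_a$ is an extension of $M$ by a poset of size at most $\kappa_n$.
\item If $a_0,\dotsc,a_k\in\A$ and $a_0\vee\dots\vee a_k\notin\A_n$, then $\kappa_{n+1}$ is countable in every transitive model of \ZFC{} that includes $M_{a_0},\dotsc,M_{a_k}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a computable dense linear order $\prec$ on $\omega$ without endpoints. A \emph{channel} is a pair $(b,n)$ with $0\neq b\in B$ and $n<\omega$. It is \emph{live} if $b\notin\A_n$. A condition on this channel is a finite sequence $s$ of elements of $B\rest b$. The positions $k$ with $s(k)=b$ are its \emph{markers}. If the channel is live, then the condition also labels each marker with an ordinal below $\kappa_{n+1}$, in such a way that the labelling is strictly increasing from $\prec$ to $<$. Conditions are ordered by end-extension, keeping the labels.

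On a live channel any unused $\xi<\kappa_{n+1}$ can be made a label. Indeed, infinitely many $k$ stand to the existing markers in $\prec$ as $\xi$ stands to their labels. We may pad with $0$s up to such a $k$ and place a marker there.

Let $\Q$ be the finite-support product of these posets over all channels. It is countable, but it need not belong to $M$. For $a\in B$, let $\Q_a$ consist of the conditions all of whose entries lie below $a$. These have markers only on channels $(b,n)$ with $b\leq a$. If $a\in\A_m$, then such a channel can be live only if $n<m$. So $\Q_a$ is determined by the $\kappa_{n+1}$ and the $\A_n\cap(B\rest a)$ for $n<m$. It therefore belongs to $M$ and has size at most $\kappa_m$ there.

For $q\in\Q$, obtain $q|a\in\Q_a$ by replacing each entry $e$ with $e\wedge a$, and erasing the labels on channels with $b\not\leq a$. If $r\leq q|a$ in $\Q_a$, obtain $q*r$ by appending to $q$ the entries by which $r$ exceeds $q|a$, together with their labels. This is a condition, since it agrees with $r$ on channels with $b\leq a$ and has no new markers elsewhere. We have $q*r\leq q$ and $(q*r)|a=r$. In particular, for $d\leq a$ in $\A$, the restriction map $\Q_a\to\Q_d$ is of the kind considered in Lemma~\ref{lem:split}.

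Choose a filter $G\subseteq\Q$ that meets the following countably many dense sets.
\begin{enumerate}[label=(\alph*)]
\item For $a\in\A$ and each dense $D\subseteq\Q_a$ in $M$, the set of $q$ with $q|a\in D$.
\item For each channel and each $k$, the set of conditions of length at least $k$ on it. If the channel $(b,n)$ is live and $\xi<\kappa_{n+1}$, also the set of conditions that use the label $\xi$ on it.
\item Let $a,a'\in\A$ and $d=a\wedge a'$, and let $\dot y,\dot y'\in M$ be a $\Q_a$-name and a $\Q_{a'}$-name for sets of ordinals. Take the set of $q$ such that either there is no split for $\dot y$ below $q|a$ with respect to $\Q_a\to\Q_d$, or for some $\xi$ the conditions $q|a$ and $q|a'$ decide $\xi\in\dot y$ and $\xi\in\dot y'$ in opposite ways.
\end{enumerate}
Only the density in (c) needs checking. Suppose that $\xi,r_0,r_1$ is a split below $q|a$, and put $q_i=q*r_i$. Each appended entry $e$ lies below $a$, so $e\wedge a'=e\wedge d$. Hence
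\[
q_i|a'=(q|a')*(r_i|d),
\]
and this does not depend on $i$. Extend it to some $r'\in\Q_{a'}$ that decides $\xi\in\dot y'$, and choose $i$ so that $r_i$ decides $\xi\in\dot y$ the other way. Then $q_i*r'$ lies in the set.

For $a\in\A$, the conditions $q|a$ with $q\in G$ generate an $M$-generic filter $G_a\subseteq\Q_a$. Let $M_a=M[G_a]$. Then (1) holds, and $M_d\subseteq M_a$ whenever $d\leq a$. All conditions in $\Q_0$ are compatible, so $M_0=M$. If $a\neq0$, then the channel $(a,0)$ shows that $\Q_a$ is atomless, so $M_a\neq M$. This is (R1). If a set of ordinals has both a $\Q_a$-name and a $\Q_{a'}$-name, then $G$ must satisfy the first alternative of (c) for these names. So (R2) follows from Lemmas~\ref{lem:split} and~\ref{lem:ordinals}.

For (2), let $b=a_0\vee\dots\vee a_k$, and let $y$ be the infinite sequence that $G$ builds on the live channel $(b,n)$. The model $M_{a_i}$ contains $\seq{y(j)\wedge a_i}{j<\omega}$. Taking joins, any model that includes all the $M_{a_i}$ recovers $y$, and hence its set of markers. By (b), this subset of $\omega$ has order type $\kappa_{n+1}$ under $\prec$. Finally, (R3) follows by applying (2) for every $n$.
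\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:countable}]
Enumerate $P$ as $\set{p_n}{n<\omega}$. Every countable Boolean ring embeds into the countable atomless Boolean algebra, so we may regard $B_P$ as a subring of a copy $B\in M$ of this algebra that is countable in $M$. The embedding need not lie in $M$, but each of the patterns
\[
\A_n=\set{b\in B}{b\leq\hat p_i\text{ for some }i\leq n}
\]
does. Theorem~\ref{thm:ranked} and Lemma~\ref{lem:reduction} give a $*$-embedding $f$ that turns meets into intersections.

Suppose that $X\subseteq P$ has no upper bound, and choose $q_i\in X$ with $q_i\not\leq p_i$ for each $i$. Then $\hat q_0\vee\dots\vee\hat q_n\notin\A_n$ for all $n$. An upper bound of $f[X]$ would thus make every $\kappa_n$ countable, which is impossible. So $f$ is strong.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Fsigma}]
Assume (1). Let $K_n$ be the set of $X$ such that any finitely many of the $c_i$ with $i\in X$ lie in an extension of $M$ by a poset of size at most $\kappa_n$. This set is closed, and $\mathcal F\subseteq\bigcup_nK_n$. If $X\in K_n$, then the models $M[c_i\mid i\in X\cap k]$ form an increasing chain of extensions by posets of size at most $(2^{\kappa_n})^M$. So $X\in\mathcal F$ by Theorem~\ref{thm:FHR}. Thus $\mathcal F$ is $F_\sigma$, and the rest of (2) is clear.

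Assume (2), and write $\mathcal F$ as an increasing union of compact sets $K_n$. The downward closure of a compact set is compact, as is the collection of sets with at most one element. So we may assume that each $K_n$ is closed under subsets and contains all singletons. Then $X\in K_n$ if and only if all finite subsets of $X$ lie in $K_n$. Apply Theorem~\ref{thm:ranked} to the ring $B$ of finite subsets of $\omega$, with $\A_n=K_n\cap B$. Each $M_{\{i\}}$ is a proper extension by a countable poset, so it has the form $M[c_i]$ for a Cohen real $c_i$. If $X\in K_n$, then Theorem~\ref{thm:FHR} bounds the chain $\seq{M_{X\cap k}}{k<\omega}$. If $X\notin\mathcal F$, then for each $n$ some finite subset of $X$ lies outside $\A_n$, and property (2) of Theorem~\ref{thm:ranked} rules out an upper bound.
\end{proof}

\section{The Uncountable Blockchain}

An uncountable pattern cannot be handled by meeting one list of dense sets. As in Sacks's proof for the Turing degrees, we shall add one element at a time, and the difficulty lies in choosing the inductive hypothesis. The reals already built cannot be changed, yet they must cooperate with reals we have not seen. In particular, they must be silent for long stretches when a later real needs room to be generic, and they must show markers when a later real needs to code.

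\begin{theorem}\label{thm:ring}
Let $B$ be a locally countable Boolean ring of size at most $\pp$. Then every pattern $\A$ in $B$ has a realization in which $M_a$ is a Cohen extension for all $a\neq0$.
\end{theorem}

Fix $B$ and $\A$. Let $Z\subseteq\omega$ be the set of codes of the finite initial segments of $z$, so that every infinite subset of $Z$ computes $z$. This familiar device also appears in~\cite{FH}.

A \emph{coding} is a computable bijection $\pi\colon\omega^k\to\omega$ with $k\geq1$ such that $\pi(0,\dotsc,0)=0$ and $\pi(1,\dotsc,1)=1$. A \emph{partition} is a finite tuple $\Pi=(b_0,\dotsc,b_{k-1})$ of pairwise disjoint nonzero elements of $B$, called its \emph{cells}. A \emph{letter} for $\Pi$ is an element of $\omega^k$, which we think of as giving an entry to each cell. It is \emph{legal} if the join of the cells with nonzero entry lies in $\A$. The set of legal letters is determined by a finite amount of information, so it belongs to $M$.

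A \emph{rule} for $\Pi$ is a function $\tau\in M$ that assigns to each finite word of letters a finite word of legal letters. An infinite word $x$ \emph{obeys $\tau$ at $n$} if $(x\rest n)\cat\tau(x\rest n)$ is an initial segment of $x$. Given reals $x_b\in\omega^\omega$ for the cells of $\Pi$, we write $x_\Pi$ for the infinite word whose $n$-th letter is $(x_{b_0}(n),\dotsc,x_{b_{k-1}}(n))$. The empty partition has a single letter, and its only infinite word obeys every rule.

\begin{definition}
A \emph{blockchain} on an ideal $J\subseteq B$ is a family of reals $x_b\in\omega^\omega$, for $0\neq b\in J$, with the following properties.
\begin{enumerate}[label=(B\arabic*)]
\item If $\Pi$ is a partition with join $b$, then for some coding $\pi$ we have $x_b(n)=\pi(x_\Pi(n))$ for all but finitely many $n$.
\item For each partition $\Pi$ in $J$ and each rule $\tau$ for $\Pi$, the word $x_\Pi$ obeys $\tau$ at infinitely many $n$.
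\item For each $b$ there are infinitely many $n\in Z$ with $x_b(n)=1$.
\item If $b\notin\A$, then there are only finitely many $n\notin Z$ with $x_b(n)=1$.
\end{enumerate}
\end{definition}

Note that (B2) applies even if the join of $\Pi$ is outside $\A$, in which case $x_\Pi$ is far from generic. This is what makes the induction possible.

\begin{lemma}\label{lem:realize}
Given a blockchain on $B$, put $M_0=M$ and $M_a=M[x_a]$ for $0\neq a\in\A$. This is a realization of $\A$, and $M_a$ is a Cohen extension for $a\neq0$.
\end{lemma}

\begin{proof}
If $\Pi$ is a partition with join $a\in\A$, then all letters are legal. By (B2), the word $x_\Pi$ is generic over $M$ for the poset of finite words, which is Cohen forcing. By (B1), $M_a=M[x_\Pi]$. This gives (R1), and it shows that $a\mapsto M_a$ is increasing.

Suppose that $b=a_0\vee\dots\vee a_k\notin\A$, where each $a_i\in\A$. Partition $b$ into cells each of which lies below some $a_i$. By (B1), a model that includes every $M_{a_i}$ contains $x_b$. By (B3) and (B4) it then contains an infinite subset of $Z$, and hence $z$. This proves (R3).

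For (R2), let $a,a'\in\A$ be incomparable, and put $d=a\wedge a'$, $b=a\setminus d$ and $b'=a'\setminus d$. Let $\Pi=(d,b,b')$. We view a word for $\Pi$ as three rows of the same length; if $d=0$, then the first row is taken to be constantly $0$. Let $y\in M_a\cap M_{a'}$ be a set of ordinals. Choose a name $\dot y$ for it in the poset of $(d,b)$-words and a name $\dot y'$ in the poset of $(d,b')$-words. Splits for $\dot y$ are taken with respect to the projection to the $d$-row.

Define a rule $\tau$ in $M$ as follows. If there is no split below the $(d,b)$-part of $s$, let $\tau(s)$ be empty. Otherwise choose a split $\xi,r_0,r_1$. Extend the $d$-row of $s$ to the common $d$-row of $r_0$ and $r_1$, and pad the $b'$-row with $0$s to the same length. Extend these two rows further so as to decide $\xi\in\dot y'$. Now take the $b$-row of whichever $r_i$ decides $\xi\in\dot y$ the other way, and pad it with $0$s. Let $\tau(s)$ consist of the letters that were added. Each of them vanishes on $b$ or on $b'$, so it is legal.

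The word $x_\Pi$ obeys $\tau$ at some $n$. Since both names denote $y$, there can be no split below the $(d,b)$-part of $x_\Pi\rest n$. So $y\in M_d$ by Lemma~\ref{lem:split}, and Lemma~\ref{lem:ordinals} completes the proof.
\end{proof}

We now come to the inductive step. The new real will absorb the old reals below it up to finite error, as in the upper-bound construction of Hamkins and Venturi \cite[Theorem~13]{Ham}. We use Bell's theorem~\cite{Bel} that in a $\sigma$-centered poset any fewer than $\pp$ dense sets are met by a filter. When $|B|\leq\aleph_1$, only countably many dense sets occur at each step.

\begin{lemma}\label{lem:extend}
Let $J\subseteq B$ be an ideal of size less than $\pp$, let $p\in B\setminus J$, and let $J'$ be the ideal generated by $J$ and $p$. Every blockchain on $J$ extends to a blockchain on $J'$.
\end{lemma}

\begin{proof}
Call the elements of $J$ \emph{old} and those of $J'\setminus J$ \emph{new}. We shall build a single real $x=x_p$, and read off all the other new reals from $x$ and the old ones. We first fix the way in which this is done.

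Enumerate $B\rest p$ as $\set{e_i}{i<\omega}$. Let $\Pi_0=(p)$, and obtain $\Pi_{i+1}$ from $\Pi_i$ by splitting each new cell $c$ into $c\wedge e_i$ and $c\setminus e_i$, whenever both are nonzero. Old cells are never split. As $J$ is an ideal, every new cell has a new cell below it in each later partition.

Fix a coding $\pi\colon\omega^2\to\omega$, and attach a function $\rho_c\colon\omega\to\omega$ to each cell $c$ of each $\Pi_i$. Let $\rho_p$ be the identity, and when $c$ splits into $c_0$ and $c_1$, let $(\rho_{c_0},\rho_{c_1})=\pi^{-1}\circ\rho_c$. If $c\in\Pi_j$ and $j\leq i$, then $\rho_c(m)$ is obtained by applying a fixed coding to the values $\rho_{c'}(m)$, for the $c'\in\Pi_i$ below $c$. Call a number $m$ \emph{$i$-correct at $n$} if $\rho_c(m)=x_c(n)$ for all old cells $c$ of $\Pi_i$. For each $n$ there is exactly one $i$-correct $m$ with any prescribed values $\rho_c(m)$ at the new cells of $\Pi_i$.

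A \emph{frame of level $i$} is a partition $\Sigma$ that consists of the new cells of $\Pi_i$ and finitely many old cells, such that each old cell of $\Pi_i$ is a join of cells of $\Sigma$. It \emph{resolves} $b$ if $b$ is a join of some of its cells. If $b\in J'$ and $i$ is large, then each new cell of $\Pi_i$ is below $b$ or disjoint from it, and the part of $b$ outside these cells is old. So any finitely many elements of $J'$ are resolved by a frame of any sufficiently large level.

For $0\neq b\in J'$ we define $v_b(m,n)$, the value that $x_b(n)$ will take if $x(n)=m$. If $b$ is old, let $v_b(m,n)=x_b(n)$. If $b$ is a new cell of some $\Pi_i$, let $v_b(m,n)=\rho_b(m)$, and call the least such $i$ the \emph{level} of $b$. For any other new $b$, fix a frame that resolves it, whose level we call the level of $b$. Let $v_b(m,n)$ be a fixed coding of the values $v_c(m,n)$, for the cells $c\leq b$ of that frame. These definitions cohere in the following sense.

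\begin{claim*}
Let $X\subseteq J'\setminus\{0\}$ be finite. For all large $i$ there are a frame $\Sigma$ of level $i$ that resolves the members of $X$, codings $\pi_b$ for $b\in X$, and a number $N$, such that
\[
v_b(m,n)=\pi_b\bigl(\seq{v_c(m,n)}{c\in\Sigma,\ c\leq b}\bigr)\tag{$\dagger$}
\]
whenever $b\in X$, $n\geq N$, and $m$ is $i$-correct at $n$.
\end{claim*}

To see this, take $i$ at least as large as the levels involved, and let $\Sigma$ also resolve the cells of the frames fixed for members of $X$. For an old element resolved by $\Sigma$, the equation is (B1) for $J$. For a new cell of $\Pi_j$ with $j\leq i$, first express its value in terms of the cells of $\Pi_i$, and then use correctness and (B1) on the old ones among them. The remaining case follows because a composition of codings is a coding. This proves the claim.

Now we define a forcing notion. A condition is a triple $(\sigma,i,F)$, where $\sigma\in\omega^{<\omega}$, $i<\omega$, and $F$ is a finite set of new elements that lie outside $\A$ and have level at most $i$. Put $(\sigma',i',F')\leq(\sigma,i,F)$ if $\sigma'\supseteq\sigma$, $i'\geq i$, $F'\supseteq F$, and whenever $|\sigma|\leq n<|\sigma'|$,
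\begin{itemize}
\item $\sigma'(n)$ is $i$-correct at $n$, and
\item if $n\notin Z$, then $v_b(\sigma'(n),n)\neq1$ for all $b\in F$.
\end{itemize}
Conditions with the same $\sigma$ have a common extension with that $\sigma$, so the poset is $\sigma$-centered.

To \emph{idle} is to append to $\sigma$ the $i$-correct number $m$ with $\rho_c(m)=0$ at every new cell $c$ of $\Pi_i$. This is always allowed. Indeed, if $b\in F$ and $v_b(m,n)=1$, then $\rho_c(m)=1$ for some new cell $c\leq b$ of level at most $i$, and hence also for a new cell of $\Pi_i$ below $c$. It is therefore dense to make $\sigma$ long, to make $i$ large, and to put any given new $b\notin\A$ into $F$. We need two more kinds of dense sets.

\smallskip
\emph{Markers.} Given a new $b$ and a number $N_0$, it is dense to have $v_b(\sigma(n),n)=1$ for some $n\in Z$ above $N_0$. Starting from any condition, raise $i$ and apply the claim to $\{b\}$. Let $\Omega$ consist of the old cells of the resulting frame. By (B1) and (B3) for the join of $\Omega$, there are arbitrarily large $n\in Z$ at which all entries of $x_\Omega(n)$ are $1$; this is trivial if $\Omega$ is empty. Idle up to such an $n$, and then append the $i$-correct number with value $1$ at all new cells. This is allowed since $n\in Z$, and by $(\dagger)$ it gives $b$ the value $1$.

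\smallskip
\emph{Rules.} Let $\Pi$ be a partition in $J'$, let $\tau$ be a rule for it, and let $N_0<\omega$. Each $\sigma$ determines a word $\sigma_\Pi$, whose $n$-th letter has the entries $v_b(\sigma(n),n)$ for $b\in\Pi$. We show that it is dense for $\sigma_\Pi$ to extend $w\cat\tau(w)$ for some word $w$ of length at least $N_0$.

Starting from any condition, raise $i$ and apply the claim to $F$ together with the cells of $\Pi$. Let $\Omega$ again consist of the old cells of the resulting frame $\Sigma$. By idling and increasing $N$, we may assume that $|\sigma|=N\geq N_0$. The codings $\pi_b$ for $b\in\Pi$ give a computable map $\varphi$ from $\Sigma$-letters to $\Pi$-letters. It has a computable right inverse $\psi$, which decodes each entry and puts $0$ on the cells outside the join of $\Pi$. Since codings send zeros to zero, $\psi$ sends legal letters to legal letters.

Let $s$ be an $\Omega$-word of length at least $N$. Form a $\Pi$-word $s^+$ by giving the new cells the entry $0$ throughout, applying $\varphi$ to each letter, and replacing the first $N$ letters with $\sigma_\Pi$. Let $t(s)$ be the result of applying $\psi$ to each letter of $\tau(s^+)$, and let $\tau'(s)$ be the restriction of $t(s)$ to $\Omega$. For shorter $s$, let $\tau'(s)$ be empty. Then $\tau'$ belongs to $M$ and is a rule for $\Omega$. By (B2) for $J$, the word $x_\Omega$ obeys $\tau'$ at some $n\geq N$. Put $s=x_\Omega\rest n$.

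Idle up to length $n$. By $(\dagger)$, the $\Pi$-word determined so far is $s^+$. Now append the $i$-correct numbers whose values at the new cells are those given by $t(s)$. The old cells follow $t(s)$ of their own accord, so the next $\Sigma$-letters are exactly $t(s)$, and the next $\Pi$-letters are $\tau(s^+)$. This extension is allowed. For if some $b\in F$ had value $1$ at one of these times, then by $(\dagger)$ every cell of $\Sigma$ below $b$ would have entry $1$ in a legal letter, and this would put $b$ in $\A$.

\smallskip
Since $B$ is locally countable and $M$ is countable, we have listed at most $|J|+\aleph_0<\pp$ dense sets. Take a filter that meets them, let $x$ be the union of its first coordinates, and put $x_b(n)=v_b(x(n),n)$. This does not change the old reals. The dense sets give (B2), (B3) and (B4). For (B1), let $\Pi$ have join $b$, and apply the claim to $b$ and the cells of $\Pi$. Since $x(n)$ is $i$-correct at $n$ for all large $n$, the equation $(\dagger)$ eventually expresses both $x_b(n)$ and the entries of $x_\Pi(n)$ as codings of the values at the cells of $\Sigma$. Inverting the latter codings and composing with the former gives the required coding.
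\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
Enumerate $B$ in order type $|B|$, and let $J_\alpha$ be the ideal generated by the first $\alpha$ elements. For $\alpha<|B|$, local countability gives $|J_\alpha|\leq|\alpha|+\aleph_0<\pp$. Build an increasing sequence of blockchains on the $J_\alpha$, using Lemma~\ref{lem:extend} at successor stages. At limit stages take unions; this works because each instance of (B1)--(B4) mentions only finitely many elements of $B$. Then apply Lemma~\ref{lem:realize}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uncountable}]
The algebra $B_P\rest\hat p$ is generated by the sets $\hat p\cap\hat q$, so it is countable. Every element of $B_P$ lies below a finite join of elements $\hat p$. Hence $B_P$ is locally countable and of size at most $\pp$, and Theorem~\ref{thm:ring} and Lemma~\ref{lem:reduction} give the embedding.

In a meet-semilattice $p\down\cap q\down=(p\wedge q)\down$, so the hypothesis amounts to local countability. This condition is necessary, because each model of $\G$ below $N\in\G$ is generated over $M$ by a single element of the countable set $N$.
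\end{proof}

\section{The Limits of Universality}

We now prove the three parts of Theorem~\ref{thm:limits}. The first two rest on the fact that amalgamability is a simply definable relation. The second uses the isomorphism-of-names argument of Kunen~\cite{Kun}.

\begin{proposition}
Some locally countable meet-semilattice of size $\aleph_1$ with a least element has no strong $*$-embedding into $\G$.
\end{proposition}

\begin{proof}
Choose a set $S\subseteq2^\omega$ of size $\aleph_1$ that is not analytic. If \CH{} fails, then any set of this size will do, and if it holds, then any nonanalytic set will do. Let $P$ be the tree $2^{<\omega}\cup S$, ordered by end-extension, and suppose that $f$ is a strong $*$-embedding. For $t\in2^{<\omega}$, fix a set of ordinals $c_t$ that generates $f(t)$ over $M$. Then $b\in S$ if and only if there are a poset in $M$ and an $M$-generic filter $G$ on it such that each $c_{b\rest n}$ is the value under $G$ of a name in $M$. Since $M$ is countable, this is an analytic condition on $b$, which is a contradiction.
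\end{proof}

\begin{proposition}
Suppose that the universe is obtained by adding $\aleph_2$ Cohen reals to a model of \CH. Then some locally finite meet-semilattice of size $\aleph_2$ has no $*$-embedding into $\G$.
\end{proposition}

\begin{proof}
After absorbing countably many of the Cohen reals, we may assume that $M$ lies in the ground model and is countable there. Let $P$ consist of $0$, atoms $a_\alpha$ and $b_\alpha$ for $\alpha<\omega_2$, and, for each $\alpha<\beta$, an element whose nonzero strict predecessors are $a_\alpha$ and $b_\beta$. This is a locally finite meet-semilattice, in which $a_\alpha$ and $b_\beta$ have an upper bound just when $\alpha<\beta$.

Suppose that $q$ forces $\dot f$ to be a $*$-embedding. Let $\dot r_\alpha$ be a nice name for a real that codes the pair of models $(\dot f(a_\alpha),\dot f(b_\alpha))$. Let $S_\alpha\subseteq\omega_2$ be a countable set that supports both $\dot r_\alpha$ and $q$. By \CH{} we may thin the $S_\alpha$ out to a $\Delta$-system, and there are only $\aleph_1$ isomorphism types of names over its root. So for some $\alpha<\beta$ there is an automorphism of the forcing that fixes $q$ and interchanges $\dot r_\alpha$ and $\dot r_\beta$. Now $q$ forces that the first model coded by $\dot r_\alpha$ amalgamates with the second model coded by $\dot r_\beta$. It therefore also forces this with $\alpha$ and $\beta$ interchanged, although $a_\beta$ and $b_\alpha$ have no upper bound.
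\end{proof}

The third part is of a different nature, since it makes no use of nonamalgamability. We shall show that an embedding of a sufficiently directed poset must contain a continuous family of sets in its range, however it was constructed, and that this family codes $z$.

The coding lemma below is a variant of the basis theorem of Groszek and Slaman~\cite{GS}, and of the form of it due to Lutz and Siskind~\cite{LS} that is used in~\cite{HL}. Its proof is the three-real oscillation argument of Veli\v{c}kovi\'c and Woodin~\cite{VW}. We include it because we need to avoid a countable set.

\begin{lemma}\label{lem:oscillation}
Let $E\subseteq\R$ be countable, let $\varphi\colon\R\setminus E\to2^\omega$ be continuous, and suppose that $\varphi$ is injective on a dense set $S\subseteq\R\setminus E$. Let $\seq{b_i}{i<\omega}$ be a list of reals that includes $\varphi[S]$. Then there are $s_0,s_1,s_2\in\R\setminus E$ such that $z$ is computable from the list together with $\varphi(s_0),\varphi(s_1),\varphi(s_2)$.
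\end{lemma}

\begin{proof}
For $a$ in the closure of the list, let $i_a(n)$ be the least $i$ with $b_i\rest n=a\rest n$. Call $n$ a \emph{jump} of $a$ if $i_a(n)\neq i_a(n+1)$. This depends only on $a\rest(n+1)$. A real on the list has finitely many jumps. If $a$ has no jumps from $n$ on, then $a=b_{i_a(n)}$. In that case any other real on the list that extends $a\rest n$ does have a jump at or after $n$.

Let $d_0=0$ and $d_{k+1}=d_k+1+z(k)\pmod 3$. Consecutive terms of this sequence differ, and it computes $z$. Enumerate $E$. We choose increasing numbers $n_k$ and, for $d<3$, points $s^k_d\in S$ and decreasing compact intervals $I^k_d$, such that:
\begin{itemize}
\item all jumps of $\varphi(s^k_d)$ are below $n_k$;
\item $I^k_d$ has $s^k_d$ in its interior and omits the $k$-th point of $E$, if there is one;
\item $\varphi(s)\rest n_k$ is constant for $s\in I^k_d\setminus E$.
\end{itemize}
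The points $s_d^0$ are arbitrary. Given stage $k$, keep $s^{k+1}_d=s^k_d$ for $d\neq d_k$, and let $s^{k+1}_{d_k}$ be a different point of $S$ in the interior of $I^k_{d_k}$. At every stage the number and the intervals can then be chosen by continuity.

Let $s_d\in\bigcap_kI^k_d$. Then $s_d\notin E$, and $\varphi(s_d)$ agrees with $\varphi(s_d^{k+1})$ below $n_{k+1}$. So $\varphi(s_d)$ has a jump in $[n_k,n_{k+1})$ if and only if $d=d_k$. Reading the jumps of the three reals in order from $n_0$ on, and ignoring consecutive jumps of the same real, we recover the sequence $\seq{d_k}{k<\omega}$.
\end{proof}

\begin{theorem}
Some locally countable poset of size $2^{\aleph_0}$ with a least element has no order embedding into the set of \ccc{} forcing extensions of $M$.
\end{theorem}

\begin{proof}
Order $L=\R^\omega$ lexicographically, and for $\sigma\in\R^{<\omega}$ let $[\sigma]$ be the set of its extensions in $L$. We build $P$ in $\omega_1$ stages, starting with $0$ and atoms $a_r$ for $r\in L$. At each later stage, for every nonempty countable set $A$ of earlier elements, we add an element whose strict predecessors are the members of $\bigcup_{p\in A}p\down$. Then $P$ is locally countable and of size continuum. For $r\in L$, let
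\[
D_r=\set{p\in P}{s\leq r\text{ whenever }a_s\leq p}.
\]
Every countable subset of $P$ has an upper bound, and every countable subset of $D_r$ has one in $D_r$.

Suppose that $f$ is an order embedding of $P$ into the \ccc{} extensions of $M$. Put
\[
\I=\bigcup_{p\in P}f(p)\qquad\text{and}\qquad W_r=\bigcup_{p\in D_r}f(p).
\]
The sets $W_r$ increase with $r$. Any countably many elements of $\I$ lie in a single model $f(p)$. If $u\in\I$, then $u$ is countable, so $u\cap W_r=u\cap f(p)$ for some $p\in D_r$. This is the intersection of $u$ with a rank-initial segment of $f(p)$, and it follows that $u\cap W_r\in\I$.

There is an ordinal $\lambda\in M$ such that each $f(a_r)$ is generated over $M$ by some $c_r\subseteq\lambda$. Otherwise we could choose a counterexample $r_n$ for each $\kappa_n$, and an upper bound for the models $f(a_{r_n})$ would contradict the intermediate model theorem. Since $f$ is an embedding, $c_s\in W_r$ if and only if $s\leq r$.

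\begin{claim*}
For each $\sigma\in\R^{<\omega}$ there are a set $u_\sigma\in\I$ of subsets of $\lambda$, a countable set $S_\sigma\subseteq\R$, and sets $v_{\sigma,s}\in\I$ for $s\in S_\sigma$, such that:
\begin{enumerate}[label=(\roman*)]
\item $u_\sigma\cap W_r=v_{\sigma,s}$ for all $r\in[\sigma\cat s]$;
\item $\set{v_{\sigma,s}}{s\in S_\sigma}$ is not covered by any set that is countable in some $f(p)$.
\end{enumerate}
\end{claim*}

To prove the claim, let $r_q=\sigma\cat\langle q,0,0,\dotsc\rangle$ for each rational $q$. Choose $p$ above all the $a_{r_q}$, and let $u=\pow(\lambda)^{f(p)}$. For $y\in u$, let
\[
\psi(y)=\inf\set{s\in\R}{y\in W_r\text{ for some }r\in[\sigma\cat s]}\in[-\infty,\infty],
\]
and let $E=\psi[u]\cap\R$, a countable set. If $s\notin E$ and $r\in[\sigma\cat s]$, then by monotonicity
\[
u\cap W_r=v_s,\qquad\text{where }v_s=\set{y\in u}{\psi(y)<s}.
\]
In particular, $v_s\in\I$ for every $s\in\R\setminus E$. These sets are distinct, because $\psi(c_{r_q})=q$. Let $S$ be a countable dense subset of $\R\setminus E$.

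Suppose that the $v_s$ for $s\in S$ all appear on a list $\seq{w_i}{i<\omega}\in\I$. We may assume that each $w_i\subseteq u$. In a model of the range of $f$ that contains $u$ and the list, choose a sequence $\seq{y_n}{n<\omega}$ of elements of $u$ that separates any two distinct $w_i$. Put
\[
b_i=\set{n}{y_n\in w_i}\qquad\text{and}\qquad\varphi(s)=\set{n}{y_n\in v_s}=\set{n}{\psi(y_n)<s}.
\]
Then $\varphi$ is continuous on $\R\setminus E$ and injective on $S$, and $\varphi[S]$ is included in the list $\seq{b_i}{i<\omega}$. This list and all values of $\varphi$ belong to $\I$. Lemma~\ref{lem:oscillation} now puts $z$ in $\I$, which is impossible. So $u$, $S$ and the $v_s$ are as claimed.

\smallskip
We finish by using the claim to violate the chain condition. Let $T$ be the countable tree of those $\sigma$ such that $\sigma(k)\in S_{\sigma\rest k}$ for all $k<|\sigma|$. Choose $t\in P$ such that $N=f(t)$ contains $u_\sigma$ and $v_{\sigma,s}$ for all $\sigma\in T$ and $s\in S_\sigma$. In $N$, enumerate $\pow(\pow(\lambda))^N$ without repetitions as $\seq{u^\xi}{\xi<\theta}$. Outside $M$, list as $\seq{F_k}{k<\omega}$ all functions in $M$ that assign to each $\xi<\theta$ a subset of $\theta$ that is countable in $M$.

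Define a branch $r$ through $T$ by recursion. Given $r\rest k$, let $\xi_k$ be the index of $u_{r\rest k}$. The set $\set{u^\zeta}{\zeta\in F_k(\xi_k)}$ is countable in $N$. By (ii) we can choose $r(k)\in S_{r\rest k}$ such that the index of $v_{r\rest k,\,r(k)}$ is not in $F_k(\xi_k)$.

Choose $p\in D_r$ with $\pow(\lambda)^N\cap W_r\subseteq f(p)$, and let $t'$ be above $t$ and $p$. For $\xi<\theta$, let $h(\xi)$ be the index of $u^\xi\cap\pow(\lambda)^{f(p)}$ if this set belongs to $N$, and let $h(\xi)=0$ otherwise. Then $h\in f(t')$. Since $f(t')$ is a \ccc{} extension of $M$, there is a $k$ such that $h(\xi)\in F_k(\xi)$ for all $\xi<\theta$. But by (i), $h(\xi_k)$ is the index of
\[
u_{r\rest k}\cap W_r=v_{r\rest k,\,r(k)},
\]
and we chose this index to lie outside $F_k(\xi_k)$. This contradiction completes the proof of the theorem, and of Theorem~\ref{thm:limits}.
\end{proof}

The chain condition was used only in the last paragraph, but we have not been able to remove it. This leaves the following case open.

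\begin{question}
Does every locally countable poset of size $\aleph_1$ with a least element $*$-embed into $\G$?
\end{question}

Under \CH{} a positive answer would require forcing that is not \ccc. When the continuum is large, the diagonalization above may no longer be available to a poset of size $\aleph_1$, so we also ask about the Cohen extensions.

\begin{question}
Assume Martin's axiom. Does the conclusion of Theorem~\ref{thm:uncountable} hold for every locally countable poset of size less than the continuum that has a least element?
\end{question}

\end{document}
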